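\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper, total={5.8in, 9.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\fH}{\mathcal{H}}
\newcommand{\fI}{\mathcal{I}}
\newcommand{\fK}{\mathcal{K}}
\newcommand{\fT}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Barrier Proof of the Compact Support Property\\ of Rough Super Brownian Motion on $\RR^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Perkowski proved that the rough super Brownian motion on $\RR^2$ has the compact support property, using nonlinear interior estimates for a singular SPDE. We give a short proof based on a supersolution of the log-Laplace equation. The supersolution is explicit up to one corrector, which is the sum of a Neumann series. The maximum principle and the maximal inequality for supermartingales then yield the theorem, together with an exponential tail bound for the radius of the range.
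\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of the theorem of Jin and Perkowski \cite{JP} that the rough super Brownian motion, started from a compactly supported measure, stays in a bounded set during every bounded time interval.

The rough super Brownian motion $\mu$ was obtained by Perkowski and Rosati \cite{PR} from branching random walks in a static random potential. With the environment $\xi$ frozen, for instance as a sample of white noise on $\RR^2$, its law is determined by
\begin{equation}\label{eq.intro}
    \EE\big[e^{-\langle\mu(t),\varphi\rangle}\big]=e^{-\langle\mu(0),u(t)\rangle},\qquad
    \partial_tu=(\Delta+\xi)u-\frac\kappa2u^2,\quad u(0)=\varphi,
\end{equation}
where the product $\xi u$ has to be renormalized. The potential is unbounded, and with positive probability the mass grows faster than any exponential \cite{PR}. One therefore has to exclude that mass reaches infinity in finite time.

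For classical superprocesses such questions are settled by comparing $u$ with a function that blows up at the boundary of a ball. These barriers go back to Keller \cite{Ke} and Osserman \cite{Os}, and their use for supports to Iscoe \cite{Is}. Engl\"ander and Pinsky \cite{EP1,EP2} treat general diffusions with a regular potential that is bounded above. When $\xi$ is a distribution, a smooth function cannot serve as a barrier, and no substitute was available in \cite{JP}. The proof there adapts the interior estimates of Moinat and Weber \cite{MW} instead. It uses a reconstruction theorem, Schauder estimates for functions of two variables and an iteration over shrinking boxes, and it ends with a compactness and uniqueness argument in weighted spaces. Jin \cite{Ji} applied the same method to branching with infinite variance.

We show that a barrier does exist. Under the substitution $u=e^Yv$ of Hairer and Labb\'e \cite{HL}, the operator $\Delta+\xi$ becomes $\Delta+2\nabla Y\cdot\nabla+Z$, where $\nabla Y$ and $Z$ are distributions of small negative regularity. The proof rests on the identity
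\begin{equation}\label{eq.key}
    \frac{(\Delta+2\nabla Y\cdot\nabla+Z)\rho^{-n}}{\rho^{-n}}
    =-\frac n\rho\Big(\Delta\rho+2\nabla Y\cdot\nabla\rho-\frac1nZ\rho\Big)+n(n+1)\frac{|\nabla\rho|^2}{\rho^2}.
\end{equation}
All singular terms are in the bracket, and the bracket is \emph{linear} in $\rho$. We make it a bounded function by adding a small corrector to the paraboloid $4n-|x|^2/n$. The exponent is tied to the radius, and this makes the barrier exponentially small near the origin, which outweighs the growth of the environment. Since the barrier is infinite outside a ball, it gives a supermartingale that detects any mass leaving the ball. So we need neither the equation with a source term used in \cite{JP} nor a uniqueness theorem for growing solutions. We do not recover the local regularity estimates of \cite{JP}, which have their own interest.

The corrector is a variant of Zvonkin's transformation \cite{Zv}, in the resolvent form used for distributional drifts by Flandoli, Issoglio and Russo \cite{FIR}. Exponential transforms were combined with a resolvent equation for the linear parabolic Anderson model by K\"onig, Perkowski and van Zuijlen \cite{KPZ}. Comparison with barriers at the regularized level is also used, for a different equation, by Esquivel and Schwarzfischer \cite{ES}. What we add is the barrier built from \eqref{eq.key}.

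\section{Preliminaries and Notation}

\subsection{Basic notation}
We write $|x|$ for the Euclidean norm on $\RR^2$ and $B_r=\{|x|\le r\}$. The space $\mathcal M(\RR^2)$ of finite positive measures carries the weak topology. For $\nu\in\mathcal M(\RR^2)$ and measurable $f$ with values in $[0,\infty]$ we set $\langle\nu,f\rangle=\int f\,d\nu$, with $0\cdot\infty=0$ and $e^{-\infty}=0$.

\subsection{Notation on regularity and weights}
Let $p(a)(x)=(1+|x|)^a$ and let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks. The weighted H\"older--Besov space $\fC^s(p(a))$ has the norm
\[
    \|f\|_{s,a}=\sup_{j\ge-1}2^{js}\|p(a)^{-1}\Delta_jf\|_{L^\infty},
\]
and we omit $a$ when $a=0$. For non-integer $s>0$ this is the usual weighted H\"older space. Products decompose as $fg=f\prec g+f\odot g+g\prec f$, where
\[
    f\prec g=\sum_{i<j-1}\Delta_if\Delta_jg,\qquad f\odot g=\sum_{|i-j|\le1}\Delta_if\Delta_jg.
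\]
Fix a smooth even function $\chi$ that vanishes on $(-\frac18,\frac18)^2$ and equals $1$ outside $(-\frac14,\frac14)^2$, and set $\fI=(-\Delta)^{-1}\chi(D)$.

We use the following standard facts; see \cite[Chapter 2]{BCD}, and \cite{MP} for the weights. A derivative lowers the regularity by one, $\fI$ raises it by two, and $1-\chi(D)$ raises it arbitrarily, all without changing the weight. Next, by \cite[Lemma 4.2]{MP},
\begin{equation}\label{eq.product}
\begin{aligned}
    \|f\prec g\|_{r+s,a+b}&\lesssim\|f\|_{r,a}\|g\|_{s,b}&&\text{if }r<0,\\
    \|f\odot g\|_{r+s,a+b}&\lesssim\|f\|_{r,a}\|g\|_{s,b}&&\text{if }r+s>0,\\
    \|fg\|_{r,a+b}&\lesssim\|f\|_{r,a}\|g\|_{s,b}&&\text{if }r<0<r+s.
\end{aligned}
\end{equation}
For fixed $\psi\in C_c^\infty(\RR^2)$ and $a>0$ we have $\|\psi(\cdot/n)\|_{3/2,-a}\lesssim n^a$, and so
\begin{equation}\label{eq.cutoff}
    \|\psi(\cdot/n)f\|_{r}\lesssim n^a\|f\|_{r,a},\qquad n\ge1,\quad r\in(-1,0).
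\end{equation}
Finally, integrating the heat estimate $\|e^{t\Delta}f\|_{r+\gamma}\lesssim(1+t^{-\gamma/2})\|f\|_r$ against $e^{-\lambda t}dt$ gives
\begin{equation}\label{eq.resolvent}
    \|(\lambda-\Delta)^{-1}f\|_{r+\gamma}\lesssim\lambda^{\gamma/2-1}\|f\|_r,\qquad\lambda\ge1,\quad\gamma\in[0,2).
\end{equation}

\section{Rough Super Brownian Motion}\label{sec.rsbm}

Fix $\kappa>0$ and $\epsilon\in(0,\frac13)$. We work under the assumption on the environment made in \cite{JP}, which holds for almost every sample of white noise.

\begin{assumption}\label{ass}
There are smooth functions $\xi_\alpha$ and constants $C_\alpha$, $\alpha\in(0,1)$, such that for every $a>0$, as $\alpha\to0$, the functions $\xi_\alpha$ converge to $\xi$ in $\fC^{-1-\epsilon}(p(a))$ and the functions $\fI\xi_\alpha\odot\xi_\alpha-C_\alpha$ converge in $\fC^{-2\epsilon}(p(a))$.
\end{assumption}

Let $\fH_\alpha=\Delta+\xi_\alpha-C_\alpha$. As in \cite{JP}, the semigroup $\fT$ of the Anderson Hamiltonian $\fH$ is the limit of the semigroups of the $\fH_\alpha$. This is the usual construction of the linear parabolic Anderson model \cite{HL,MP}. We record it in the form that we need, and recall its proof in Appendix~\ref{app}.

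\begin{lem}\label{lem.linear}
Let $T>0$, let $\varphi\in C_c^\infty(\RR^2)$, and let $f$ be bounded and locally H\"older continuous on $[0,T]\times\RR^2$. The solutions of
\[
    (\partial_t-\fH_\alpha)u_\alpha=f,\qquad u_\alpha(0)=\varphi,
\]
are continuous, are classical for $0<t<T$, and converge uniformly on compact subsets of $[0,T]\times\RR^2$ as $\alpha\to0$. Their limit is $\fT_t\varphi+\int_0^t\fT_{t-s}f(s)\,ds$.
\end{lem}

For $0\le\varphi\in C_c^\infty(\RR^2)$, the solution $u(t)=U_t\varphi$ of the equation in \eqref{eq.intro} is defined by the mild formulation
\begin{equation}\label{eq.mild}
    u(t)=\fT_t\varphi-\frac\kappa2\int_0^t\fT_{t-s}\big(u(s)^2\big)\,ds.
\end{equation}
It is non-negative, bounded and locally H\"older continuous on each strip $[0,T]\times\RR^2$; see \cite[Proposition 4.5]{PR}. Of the equivalent definitions of the process in \cite{PR,JP} we only use the first.

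\begin{definition}\label{def.rsbm}
Let $\mu$ be a continuous $\mathcal M(\RR^2)$-valued process with compactly supported $\mu(0)$, and let $(\fF_t)$ be its usual filtration. It is a \emph{rough super Brownian motion} with parameter $\kappa$ if $(e^{-\langle\mu(s),U_{t-s}\varphi\rangle})_{s\in[0,t]}$ is a continuous martingale for all $t\ge0$ and $0\le\varphi\in C_c^\infty(\RR^2)$.
\end{definition}

\begin{definition}
The process $\mu$ has the \emph{compact support property} if for each $t\ge0$ the set $\bigcup_{s\le t}\supp\mu(s)$ is almost surely bounded.
\end{definition}

We can now state the main result. Its first assertion is the theorem of \cite{JP}.

\begin{theorem}\label{thm.main}
Under Assumption~\ref{ass}, the rough super Brownian motion on $\RR^2$ has the compact support property. Moreover, there is $n_0$, depending only on $\kappa$ and the environment, such that if $n\ge n_0$ and $\mu(0)$ is deterministic and supported in $B_n$, then for all $t\ge0$
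\begin{equation}\label{eq.tail}
    \PP\Big[\bigcup_{s\le t}\supp\mu(s)\not\subset B_{3n}\Big]\le\langle\mu(0),1\rangle\,e^{(2t+3)\sqrt n-n}.
\end{equation}
\end{theorem}

We prove this in Section~\ref{sec.proof}. The only analytic input is a function that dominates the flow $U$, is infinite outside $B_{3n}$ and is small on $B_n$. We construct it first.

\section{Interior estimates}

The estimate of this section is the following.

\begin{theorem}\label{thm.barrier}
There is $n_0$ such that for every $n\ge n_0$ there is a continuous function $w:[0,\infty)\times\RR^2\to(0,\infty]$ with these properties:
\begin{enumerate}
    \item[(i)] $w(t,x)=\infty$ for $x\notin B_{3n}$;
    \item[(ii)] $w(t,x)\le e^{(2t+3)\sqrt n-n}$ for $x\in B_n$;
    \item[(iii)] if $r\ge0$, $\varphi\in C_c^\infty(\RR^2)$ and $0\le\varphi\le w(r)$, then $U_s\varphi\le w(r+s)$ for all $s\ge0$.
\end{enumerate}
\end{theorem}

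The proof takes three lemmas, in which we drop the index $\alpha$ from functions when it is fixed. Define the smooth functions
\[
    Y_\alpha=\fI\xi_\alpha,\qquad Z_\alpha=\Delta Y_\alpha+|\nabla Y_\alpha|^2+\xi_\alpha-C_\alpha .
\]
By the product rule,
\begin{equation}\label{eq.conjugate}
    e^{-Y}\fH_\alpha(e^Yv)=\Delta v+2\nabla Y\cdot\nabla v+Zv.
\end{equation}

\begin{lem}\label{lem.YZ}
For every $a>0$, the functions $Y_\alpha$ converge in $\fC^{1-\epsilon}(p(a))$ and the functions $Z_\alpha$ converge in $\fC^{-2\epsilon}(p(a))$.
\end{lem}

\begin{proof}
The first claim holds because $\fI$ gains two derivatives. For the same kind of reason $R=\xi_\alpha+\Delta Y=(1-\chi(D))\xi_\alpha$ converges in $\fC^1(p(a))$. Leibniz's rule gives $\nabla Y\odot\nabla Y=\frac12\Delta(Y\odot Y)-Y\odot\Delta Y$, and therefore
\[
    Z=(Y\odot\xi_\alpha-C_\alpha)+2\nabla Y\prec\nabla Y+\tfrac12\Delta(Y\odot Y)+R-Y\odot R .
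\]
The first term converges by Assumption~\ref{ass}. The others converge in $\fC^{-2\epsilon}(p(2a))$ by \eqref{eq.product}, and $a>0$ is arbitrary.
\end{proof}

Next we correct the paraboloid $\rho_0(x)=4n-|x|^2/n$.

\begin{lem}\label{lem.corrector}
There is $\alpha_0>0$ such that the following holds for all large $n$, uniformly in $\alpha\le\alpha_0$. We have $|Y_\alpha|\le\sqrt n$ on $B_{3n}$, and there is $g_\alpha\in C^2(\RR^2)$ with $|g_\alpha|\le1$ and $|\nabla g_\alpha|\le1$ such that $\rho_\alpha=\rho_0+g_\alpha$ satisfies
\begin{equation}\label{eq.corrector}
    \Delta\rho_\alpha+2\nabla Y_\alpha\cdot\nabla\rho_\alpha-\frac1nZ_\alpha\rho_\alpha=\sqrt n\,g_\alpha-\frac4n\qquad\text{on }B_{3n}.
\end{equation}
\end{lem}

\begin{proof}
Let $a=\frac14(\frac13-\epsilon)$. By Lemma~\ref{lem.YZ} we can choose $\alpha_0$ so that $\|Y_\alpha\|_{1-\epsilon,a}$ and $\|Z_\alpha\|_{-2\epsilon,a}$ are bounded for $\alpha\le\alpha_0$. The constants below do not depend on $n$ or on $\alpha\le\alpha_0$. On $B_{3n}$ we have $|Y|\lesssim n^a$, which gives the first claim.

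Fix $\zeta\in C_c^\infty(\RR^2)$ with $\zeta=1$ on $B_3$, and put
\[
    \fK f=\zeta(\cdot/n)\Big(2\nabla Y\cdot\nabla f-\frac1nZf\Big),\qquad G=(\sqrt n-\Delta)^{-1}.
\]
Then
\[
    \|\fK f\|_{-2\epsilon}\lesssim n^a\|f\|_{4/3},\qquad
    \|\fK\rho_0\|_{-2\epsilon}\lesssim n^a,\qquad
    \|Gf\|_{4/3}\lesssim n^{-2a}\|f\|_{-2\epsilon}.
\]
The first bound follows from \eqref{eq.cutoff} and \eqref{eq.product}, since $\epsilon<\frac13$ allows us to multiply $\fC^{-\epsilon}$ by $\fC^{1/3}$. The second follows from \eqref{eq.cutoff}, since
\[
    \fK\rho_0=\psi_1(\cdot/n)\cdot\nabla Y+\psi_2(\cdot/n)Z,\qquad\psi_1(x)=-4x\zeta(x),\quad\psi_2(x)=(|x|^2-4)\zeta(x).
\]
The third is \eqref{eq.resolvent} with $\lambda=\sqrt n$ and $\gamma=\frac43+2\epsilon=2-8a$.

Hence for large $n$ the series $g=\sum_{k\ge1}(G\fK)^k\rho_0$ converges in $\fC^{4/3}$, and $\|g\|_{4/3}\lesssim n^{-a}$. In particular $|g|\le1$ and $|\nabla g|\le1$ for large $n$. By construction $g=G\fK\rho$, that is, $\Delta g+\fK\rho=\sqrt n\,g$. As $Y$ and $Z$ are smooth, $\Delta g$ is locally H\"older continuous, so $g\in C^2$. Adding $\Delta\rho_0=-4/n$ gives \eqref{eq.corrector}.
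\end{proof}

Since $|g_\alpha|\le1$ and $|\nabla g_\alpha|\le1$, we have for $n\ge4$
\begin{equation}\label{eq.rho}
    \rho_\alpha\ge3n-1\ge en\ \text{ on }B_n,\qquad
    \rho_\alpha<0\ \text{ outside }B_{3n},\qquad
    |\nabla\rho_\alpha|\le7\ \text{ on }B_{3n}.
\end{equation}

\begin{lem}\label{lem.super}
For all large $n$, uniformly in $\alpha\le\alpha_0$, the function
\[
    w_\alpha(t,x)=e^{2\sqrt n(1+t)+Y_\alpha(x)}\Big(\frac n{\rho_\alpha(x)}\Big)^n
\]
satisfies $(\partial_t-\fH_\alpha)w_\alpha\ge-\frac\kappa2w_\alpha^2$ on $[0,\infty)\times\{\rho_\alpha>0\}$.
\end{lem}

\begin{proof}
Write $h=n/\rho$. Identity \eqref{eq.key} is the chain rule. Together with \eqref{eq.conjugate}, \eqref{eq.corrector} and \eqref{eq.rho} it gives, for large $n$,
\[
    \frac{\fH_\alpha w}{w}=\Big(\frac4n-\sqrt n\,g\Big)h+\Big(1+\frac1n\Big)|\nabla\rho|^2h^2
    \le(\sqrt n+4)h+98h^2\le2\sqrt n\,(1+h^n),
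\]
where we used $h,h^2\le1+h^n$. On the other hand $\partial_tw/w=2\sqrt n$, and $Y\ge-\sqrt n$ implies $\frac\kappa2w\ge\frac\kappa2e^{\sqrt n}h^n\ge2\sqrt n\,h^n$ for large $n$. Thus $\fH_\alpha w/w\le\partial_tw/w+\frac\kappa2w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.barrier}]
Fix $n$ large enough for the above. It is convenient to work with the reciprocals
\[
    q_\alpha(t,x)=e^{-2\sqrt n(1+t)-Y_\alpha(x)}\big(\max\{\rho_\alpha(x),0\}/n\big)^n,
\]
which are continuous and vanish for $x\notin B_{3n}$. By Lemma~\ref{lem.YZ} and the Arzel\`a--Ascoli theorem, there is a sequence $\alpha\to0$ along which $Y_\alpha$ and $g_\alpha$ converge uniformly on $B_{3n}$. Along this sequence $q_\alpha$ converges uniformly to a continuous function $q\ge0$, and we set $w=1/q$. Properties (i) and (ii) follow from \eqref{eq.rho} and $|Y_\alpha|\le\sqrt n$.

For (iii), let $u(s)=U_s\varphi$ and fix $S>0$. We have to show that
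\[
    m:=\max_{(s,x)\in[0,S]\times B_{3n}}u(s,x)\,q(r+s,x)\le1.
\]
Let $u_\alpha$ solve the linear equation $(\partial_t-\fH_\alpha)u_\alpha=-\frac\kappa2u^2$ with $u_\alpha(0)=\varphi$. By Lemma~\ref{lem.linear} and \eqref{eq.mild}, $u_\alpha\to u$ uniformly on $[0,S]\times B_{3n}$. So the maximum $m_\alpha$ of $u_\alpha(s,x)q_\alpha(r+s,x)$ over this set converges to $m$.

Suppose that $m>1$. Since $\varphi\,q(r)\le1$, for small $\alpha$ the maximum $m_\alpha$ is attained at a point $(s_\alpha,x_\alpha)$ with $s_\alpha>0$ and $\rho_\alpha(x_\alpha)>0$. In what follows $w_\alpha$ and $q_\alpha$ are evaluated at time $r+s$. The function $m_\alpha w_\alpha-u_\alpha$ is non-negative on $[0,S]\times\{\rho_\alpha>0\}$ and vanishes at $(s_\alpha,x_\alpha)$. At that point its time derivative is non-positive and its Laplacian is non-negative, so Lemma~\ref{lem.super} gives
\[
    0\ge(\partial_s-\fH_\alpha)(m_\alpha w_\alpha-u_\alpha)\ge\frac\kappa2\big(u^2-m_\alpha w_\alpha^2\big).
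\]
Thus $(uq_\alpha)^2\le m_\alpha$ at $(s_\alpha,x_\alpha)$. But there $uq_\alpha=m_\alpha+(u-u_\alpha)q_\alpha\to m$. We obtain $m^2\le m$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Fix $t>0$ and $n\ge n_0$, take $w$ from Theorem~\ref{thm.barrier}, and set
\[
    X_s=1-e^{-\langle\mu(s),w(t-s)\rangle}\in[0,1],\qquad s\in[0,t].
\]
We claim that $X$ is a supermartingale. Let $r<s\le t$. Since $w$ is continuous, there are $\varphi_k\in C_c^\infty(\RR^2)$ with $0\le\varphi_k\le w(t-s)$ that converge pointwise to $w(t-s)$. By Definition~\ref{def.rsbm} and property (iii),
\[
    \EE\big[e^{-\langle\mu(s),\varphi_k\rangle}\,\big|\,\fF_r\big]=e^{-\langle\mu(r),U_{s-r}\varphi_k\rangle}\ge e^{-\langle\mu(r),w(t-r)\rangle}.
\]
Fatou's lemma shows that $\langle\mu(s),\varphi_k\rangle\to\langle\mu(s),w(t-s)\rangle$, and the claim follows by bounded convergence.

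The set $O=\RR^2\setminus B_{3n}$ is open and $\mu$ is weakly continuous, so $s\mapsto\mu(s)(O)$ is lower semicontinuous. Hence, if $\supp\mu(s)\not\subset B_{3n}$ for some $s\le t$, then $\mu(s)(O)>0$ for some rational $s\le t$. For that $s$ we have $X_s=1$ by (i). The maximal inequality for non-negative supermartingales, applied on finite sets increasing to $\mathbb Q\cap[0,t]$, now gives
\[
    \PP\Big[\bigcup_{s\le t}\supp\mu(s)\not\subset B_{3n}\Big]\le\EE[X_0].
\]
As soon as $\supp\mu(0)\subset B_n$, property (ii) yields $X_0\le\langle\mu(0),1\rangle e^{(2t+3)\sqrt n-n}$. This proves \eqref{eq.tail}. It also shows that $\EE[X_0]\to0$ as $n\to\infty$, by bounded convergence if $\mu(0)$ is random. This is the compact support property.
\end{proof}

\appendix
\section{The linear equation}\label{app}

This appendix concerns only the construction of $\fT$, which is needed to define the process. The argument is that of Hairer and Labb\'e \cite[Section 4]{HL}, with a forcing term added and the exponents adjusted to $\epsilon<\frac13$. Let $e_\ell(x)=e^{\ell(1+|x|)}$. By \cite[Section 2]{HL}, the last estimate in \eqref{eq.product} also holds with these weights, and $e^{t\Delta}$ maps $\fC^r(e_\ell)$ to $\fC^{r+\gamma}(e_\ell)$ with norm $\lesssim t^{-\gamma/2}$ for $\gamma\ge0$ and bounded $t,\ell$.

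\begin{proof}[Proof of Lemma~\ref{lem.linear}]
By \eqref{eq.conjugate}, the equation for $v_\alpha=e^{-Y_\alpha}u_\alpha$ is $v_\alpha=b_\alpha+A_\alpha v_\alpha$, where
\begin{align*}
    b_\alpha(t)&=e^{t\Delta}(e^{-Y_\alpha}\varphi)+\int_0^te^{(t-s)\Delta}\big(e^{-Y_\alpha}f(s)\big)\,ds,\\
    A_\alpha v(t)&=\int_0^te^{(t-s)\Delta}\big(2\nabla Y_\alpha\cdot\nabla v(s)+Z_\alpha v(s)\big)\,ds .
\end{align*}
We solve it in the norm $\sup_{0<t\le T}e^{-\lambda t}t^{1/3}\|v(t)\|_{\fC^{4/3}(e_{1+t})}$. By Lemma~\ref{lem.YZ}, whose proof uses only Assumption~\ref{ass}, $e^{-Y_\alpha}\varphi$ converges in $\fC^{2/3}$ and $e^{-Y_\alpha}f/e_1$ converges uniformly. So $b_\alpha$ converges in this norm.

Fix $0<a<\frac13-\epsilon$ and let $\beta=\frac23+\epsilon+a<1$. Since $p(a)e_{1+s}\lesssim(t-s)^{-a}e_{1+t}$,
\[
    \|A_\alpha v(t)\|_{\fC^{4/3}(e_{1+t})}\lesssim\big(\|Y_\alpha\|_{1-\epsilon,a}+\|Z_\alpha\|_{-2\epsilon,a}\big)\int_0^t(t-s)^{-\beta}\|v(s)\|_{\fC^{4/3}(e_{1+s})}\,ds .
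\]
Moreover $t^{1/3}\int_0^te^{-\lambda(t-s)}(t-s)^{-\beta}s^{-1/3}ds\lesssim\lambda^{\beta-1}$. Hence, for large $\lambda$ and all small $\alpha$, the operator $A_\alpha$ has norm at most $\frac12$. It is linear in $(Y_\alpha,Z_\alpha)$, so it converges in operator norm, and $v_\alpha=(1-A_\alpha)^{-1}b_\alpha$ converges.

Estimating $b_\alpha+A_\alpha v_\alpha$ in $\fC^{1/3}(e_{1+t})$ instead replaces $\beta$ by $\beta-\frac12$ and removes the singularity at $t=0$. So $u_\alpha$ is continuous and converges locally uniformly on $[0,T]\times\RR^2$. It is a classical solution for $0<t<T$ by interior parabolic regularity, because $\xi_\alpha$ is smooth and $f$ is locally H\"older continuous. The formula for the limit is Duhamel's formula together with the definition of $\fT$.
\end{proof}

\begin{thebibliography}{KPvZ22}

\bibitem[BCD11]{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

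\bibitem[EP99]{EP1} J.~Engl\"ander and R.~G.~Pinsky, \emph{On the construction and support properties of measure-valued diffusions on $D\subseteq\RR^d$ with spatially dependent branching}, Ann. Probab. \textbf{27} (1999), 684--730.

\bibitem[EP06]{EP2} J.~Engl\"ander and R.~G.~Pinsky, \emph{The compact support property for measure-valued processes}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{42} (2006), 535--552.

\bibitem[ES26]{ES} S.~Esquivel and F.~Schwarzfischer, \emph{A priori bounds for the generalized parabolic Anderson model in the full subcritical regime}, arXiv:2608.22911, 2026.

\bibitem[FIR17]{FIR} F.~Flandoli, E.~Issoglio and F.~Russo, \emph{Multidimensional stochastic differential equations with distributional drift}, Trans. Amer. Math. Soc. \textbf{369} (2017), 1665--1688.

\bibitem[HL15]{HL} M.~Hairer and C.~Labb\'e, \emph{A simple construction of the continuum parabolic Anderson model on $\mathbf R^2$}, Electron. Commun. Probab. \textbf{20} (2015), no.~43.

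\bibitem[Isc88]{Is} I.~Iscoe, \emph{On the supports of measure-valued critical branching Brownian motion}, Ann. Probab. \textbf{16} (1988), 200--221.

\bibitem[Jin23]{Ji} R.~Jin, \emph{A generalized rough super Brownian motion}, arXiv:2309.09551, 2023.

\bibitem[JP23]{JP} R.~Jin and N.~Perkowski, \emph{The compact support property of rough super Brownian motion on $\RR^2$}, arXiv:2309.08122, 2023.

\bibitem[Kel57]{Ke} J.~B.~Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. \textbf{10} (1957), 503--510.

\bibitem[KPvZ22]{KPZ} W.~K\"onig, N.~Perkowski and W.~van Zuijlen, \emph{Longtime asymptotics of the two-dimensional parabolic Anderson model with white-noise potential}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{58} (2022), 2351--2384.

\bibitem[MP19]{MP} J.~Martin and N.~Perkowski, \emph{Paracontrolled distributions on Bravais lattices and weak universality of the 2d parabolic Anderson model}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{55} (2019), 2058--2110.

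\bibitem[MW20]{MW} A.~Moinat and H.~Weber, \emph{Space-time localisation for the dynamic $\Phi^4_3$ model}, Comm. Pure Appl. Math. \textbf{73} (2020), 2519--2555.

\bibitem[Oss57]{Os} R.~Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. \textbf{7} (1957), 1641--1647.

\bibitem[PR21]{PR} N.~Perkowski and T.~Rosati, \emph{A rough super-Brownian motion}, Ann. Probab. \textbf{49} (2021), 908--943.

\bibitem[Zvo74]{Zv} A.~K.~Zvonkin, \emph{A transformation of the phase space of a diffusion process that removes the drift}, Math. USSR Sb. \textbf{22} (1974), 129--149.

\end{thebibliography}
\end{document}
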